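\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Split-type Monge--Amp\`ere equations]{Split-type Monge--Amp\`ere equations and the prescribed Bismut Ricci problem in higher dimensions}
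\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang and Jordan solved a split-type Monge--Amp\`ere equation on compact complex surfaces with split tangent bundle. We solve it in every dimension, for all ranks of the two summands, all positive exponents and all smooth data, on compact commuting generalized K\"ahler manifolds whose universal cover is Zariski-locally a product. This includes all surfaces and, by a recent splitting theorem, all K\"ahler backgrounds. As an application, we solve the prescribed Bismut Ricci problem of Streets on these manifolds. The main new tool is a barrier obtained by averaging leafwise plurisubharmonic envelopes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a non-concave analogue of the complex Monge--Amp\`ere equation. It is posed on the following manifolds.

\begin{defn}
A compact connected complex manifold $M$ of dimension $n$ has \emph{split tangent} if $T^{1,0}M=T^+\oplus T^-$, where $T^+$ and $T^-$ are integrable holomorphic subbundles of ranks $k\ge1$ and $l\ge1$.
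\end{defn}

Fang and Jordan \cite{FJ} solved the equation for $k=l=1$. We treat arbitrary $k$ and $l$.

\subsection{Notation and setting}

Each point has \emph{split coordinates} $(z,w)\in\C^k\times\C^l$, in which $T^+$ and $T^-$ are the tangent bundles of the two factors. Accordingly $\del=\del_++\del_-$, and we put
\[
\Box=\ii(\del_+\delb_+-\del_-\delb_-).
\]

\begin{defn}
A Hermitian metric $\omega_0=\omega_0^++\omega_0^-$ is \emph{generalized K\"ahler} if locally $\omega_0=\Box\phi_0$ for a smooth real function $\phi_0$. A smooth real function $u$ on $M$ is \emph{admissible} if $\omega_u:=\omega_0+\Box u>0$.
\end{defn}

These are the generalized K\"ahler metrics with commuting complex structures \cite{GHR,AG}. Equivalently, $T^+\perp T^-$, the forms $\omega_0^\pm$ are closed along the leaves of $T^\pm$, and $\del\delb\omega_0=0$. For $n=2$ they are exactly the pluriclosed metrics of split type used in \cite{FJ}.

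We need one condition on the universal cover $\tM$.

\begin{defn}\label{def:product}
$M$ is \emph{of product type} if every point of $\tM$ lies outside some analytic hypersurface $A\subset\tM$, possibly empty, for which there is a biholomorphism $\tM\setminus A\cong N_+\times N_-$ identifying $T^\pm$ with the tangent bundle of $N_\pm$.
\end{defn}

No curvature assumption is involved. The condition holds for all surfaces, for K\"ahler manifolds, and for many non-K\"ahler manifolds of higher dimension; see Section \ref{sec:examples}.

\subsection{The split-type equation}

Given $\alpha,\beta>0$ and $F\in C^\infty(M)$, we look for an admissible $u$ and a constant $\xi$ such that
\begin{equation}\label{eq:main}
\left(\frac{(\omega_u^+)^k}{(\omega_0^+)^k}\right)^{\beta}
=e^{F+\xi}\left(\frac{(\omega_u^-)^l}{(\omega_0^-)^l}\right)^{\alpha}.
\end{equation}
For $\alpha=\beta$ this is the complex twisted Monge--Amp\`ere equation. Our main result is the following.

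\begin{thm}\label{thm:main}
Let $M$ be a compact manifold with split tangent, of product type, and let $\omega_0$ be a generalized K\"ahler metric on $M$. For all $\alpha,\beta>0$ and $F\in C^\infty(M)$, equation \eqref{eq:main} has a smooth admissible solution $(u,\xi)$. The metric $\omega_u$ and the constant $\xi$ are unique, and they depend smoothly on $(\alpha,\beta)$.
\end{thm}

For $n=2$, existence and uniqueness form the main theorem of \cite{FJ}. That paper uses separate arguments for $\alpha=\beta$ and $\alpha\ne\beta$, and asks for a common one. The proof below covers both cases at once.

We comment on the proof. Let $L$ be the linearized operator and $S_\pm=\tr_{\omega_u^\pm}\omega_0^\pm$. There is a quantity $H$ that controls the ellipticity and satisfies $LH\ge-C(S_++S_-)$. In Yau's argument \cite{Yau}, such an error is absorbed by a multiple of the potential. Here
\begin{equation}\label{eq:Lu}
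Lu=\alpha(S_--l)-\beta(S_+-k)
\end{equation}
has no sign. On a surface with $\alpha\neq\beta$ the equation forces one of $S_\pm$ to dominate the other, but this fails in general. We replace $u$ by a barrier made of plurisubharmonic envelopes on the leaves. The pluriclosed condition makes these envelopes plurisubharmonic jointly in the transverse variable and in a parameter. Averaging over the parameter then makes their transverse derivatives small in an integral sense. This gives $L^p$ bounds for $e^H$ for every $p$, and these imply a pointwise bound.

\subsection{Prescribing the Bismut Ricci form}

For a generalized K\"ahler metric $\omega$, the $(1,1)$-part of the Bismut Ricci form is
\begin{equation}\label{eq:ric}
\Ric_B^{1,1}(\omega)=-\Box(\log\det\omega^+-\log\det\omega^-);
\end{equation}
see \cite[Proposition 8.20]{GFS}. Streets \cite{S1} proposed the following analogue of the Calabi conjecture.

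\begin{problem}\label{prob}
Given a form $\Ric_B^{1,1}(\omega_0)-\Box F$, find an admissible $u$ for which it equals $\Ric_B^{1,1}(\omega_u)$.
\end{problem}

\begin{thm}\label{thm:ric}
If $M$ is of product type, then Problem \ref{prob} has a unique solution $\omega_u$ for every generalized K\"ahler metric $\omega_0$ and every $F\in C^\infty(M)$.
\end{thm}

\subsection{Related work}

The closest earlier results are those of \cite{FJ}; Jordan \cite{J1} studied the parabolic version on surfaces. For $n\ge3$ we know of no earlier existence theorem for \eqref{eq:main} that allows an arbitrary $F$.

In higher dimensions, pluriclosed flow has been studied under curvature assumptions \cite{S2}, on Calabi--Yau backgrounds \cite{AFSU}, and on Oeljeklaus--Toma manifolds \cite{SWang}. Streets \cite{S3} recently proved the maximal existence conjecture for this flow on K\"ahler manifolds, with convergence when $c_1<0$ or $c_1=0$. He also passes through $L^p$ bounds. They rest on a maximum principle for a torsion potential, whose equation acquires a source term for general $F$.

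Assuming uniform ellipticity, Streets and Warren \cite{SW} proved $C^{2,\gamma}$ estimates for the twisted equation; see also Collins \cite{Col}. Jordan \cite{J2} proved a Pogorelov estimate for its real counterpart.

We borrow several ideas. The Hermitian form $W$ of Section \ref{sec:sub}, and its use in the Evans--Krylov argument, come from \cite{SW,S2}; we extend the computation to unequal exponents. The use of the Alexandrov--Bakelman--Pucci (ABP) principle in the $C^0$ estimate follows B\l ocki \cite{Bl} and Sz\'ekelyhidi \cite{Sz}. Lemma \ref{lem:conc} combines Maz'ya's truncation method \cite{Maz} with a Morrey bound for the trace of the metric, in the spirit of Y.~Li's distance estimate \cite{Li}.

\subsection{An open problem}

We have not removed the product type hypothesis in general, although Remark \ref{rem:free} does so for one range of ranks and exponents. We know of no compact generalized K\"ahler manifold with split tangent that fails to be of product type. It would be interesting to decide whether one exists.

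Section 2 contains examples and local formulas. Section 3 constructs the barrier and does not use the equation. Section 4 proves the a priori estimates, and Section 5 completes the proofs.

\section{Background}

\subsection{Manifolds of product type}\label{sec:examples}

The following examples show the scope of Definition \ref{def:product}. The proof of Theorem \ref{thm:main} does not depend on them.

\begin{enumerate}
\item \emph{All surfaces.} By \cite[Theorem C]{Be}, either $\tM$ is a product compatible with the splitting, or $M$ is a diagonal Hopf surface. In the second case the splitting extends across the origin of $\C^2$ by Hartogs' theorem, and linearizing the contraction on each local factor makes it the coordinate splitting. Now use $\C^2\setminus\{0\}=(\C^*\times\C)\cup(\C\times\C^*)$.
\item \emph{K\"ahler manifolds.} If $M$ admits a K\"ahler metric, then $\tM$ is a product compatible with the splitting. This was proved in \cite{Be} for K\"ahler--Einstein manifolds, in \cite{BPT} when one summand has rank one, and in general in the recent preprint \cite{OAI}. The metric $\omega_0$ need not be K\"ahler.
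\item \emph{Further examples.} All compact quotients of products by diagonal actions are of product type. Among them are the Oeljeklaus--Toma manifolds covered by $\mathbb H^s\times\C^s$. The class is also closed under products.
\end{enumerate}

\subsection{Local formulas}

Fix an admissible $u$ and write $\omega=\omega_u$. We use a fixed finite atlas of split charts, on each of which $\omega=\Box\phi$ with $\phi=\phi_0+u$. The indices $i,j$ refer to $z$, and $a,b$ refer to $w$. Put
\[
P=(\phi_{i\bar j}),\qquad Q=(-\phi_{a\bar b}),
\]
and define $P_0,Q_0$ in the same way from $\phi_0$. Let
\[
\Delta_\pm v=\tr_{\omega^\pm}\ii\del_\pm\delb_\pm v,\qquad
L=\beta\Delta_++\alpha\Delta_-,\qquad S=\tr_\omega\omega_0=S_++S_-.
\]
Norms and inner products of forms are taken with $\omega$. \emph{Integrals, measures $|E|$, balls and Sobolev spaces always refer to $\omega_0$.}

The form
\[
\vartheta=\del_+\log\frac{\det P_0\det Q_0}{\det P}+\del_-\log\frac{\det P_0\det Q_0}{\det Q}
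\]
is globally defined. The cofactor matrices of $P$ and $Q$ are divergence free in $z$ and $w$ respectively, so
\begin{equation}\label{eq:ibp}
\int\rho\,\Delta_\pm v=-\Real\int\langle\del_\pm v,\del\rho+\rho\vartheta\rangle
\end{equation}
for compactly supported $\rho$. When $v\in W^{1,2}_{\rm loc}$ and $\rho\in W^{1,2}$, we take \eqref{eq:ibp} as the definition of the left side. By density, the distributional inequalities for $\Delta_\pm v$ used below may be tested against any nonnegative, compactly supported $\rho\in W^{1,2}\cap L^\infty$.

Finally, exchanging $T^+$ and $T^-$ and replacing $(u,F,\xi,\alpha,\beta)$ by $(-u,-F,-\xi,\beta,\alpha)$ preserves \eqref{eq:main}. We refer to this as \emph{the symmetry}.

\section{Metrics with bounded potential}

In this section $u$ is any admissible function with $0\le u\le C_0$, where $C_0\ge1$. Constants may depend on $C_0$, $\alpha$, $\beta$ and $(M,\omega_0)$, but not otherwise on $u$. We use the same symbols for objects on $M$ and their lifts to $\tM$.

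\subsection{Leafwise envelopes}

\begin{lem}\label{lem:env}
Let $U=U_+\times U_-$ be a relatively compact open subset of a split product $N_+\times N_-\subset\tM$. Let $\theta_-$ be a K\"ahler form on $N_-$ with $\theta_-\le\kappa\omega_0^-$ on $U$, where $\kappa\ge2$. For each $\delta>0$ there are a constant $K=K(\delta,\kappa,C_0)$ and a function $b_-\in W^{1,2}_{\rm loc}(U)$ with the following properties.
\begin{enumerate}
\item $0\le b_-\le\kappa C_0$. Moreover, $b_-(z,\cdot)\le2C_0$ whenever $\theta_-\le2\omega_0^-(z,\cdot)$ on $U_-$.
\item $\ii\del_-\delb_-b_-\le K\omega^--\theta_-$.
\item $\ii\del_+\delb_+b_-\ge\delta^{-1}\ii\del_+b_-\wedge\delb_+b_--K\omega^+$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the envelopes.} For $z\in U_+$ and real $\eps\le1/\kappa$, let $\Gamma(z,\eps,\cdot)$ be the smallest function $h\ge0$ on $U_-$ with
\begin{equation}\label{eq:comp}
\ii\del\delb h\le\omega^-(z,\cdot)-\eps\theta_-.
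\end{equation}
More precisely, the right side is a smooth closed form, and $-\Gamma$ is the largest nonpositive function that is plurisubharmonic with respect to it.

For $\eps\le0$ we have $\Gamma=0$. For $0\le\eps\le1/\kappa$, the function $\eps\kappa(C_0-u)$ satisfies \eqref{eq:comp}, because $-\ii\del_-\delb_-u=\omega^--\omega_0^-$. Thus the envelope exists, and
\begin{equation}\label{eq:Gbound}
0\le\Gamma\le\kappa C_0\,\eps_+,\qquad \eps_+=\max(\eps,0).
\end{equation}
If $\theta_-\le2\omega_0^-(z,\cdot)$ on $U_-$, the same argument gives $\Gamma(z,\eps,\cdot)\le2C_0\eps_+$.

Taking convex combinations of competitors shows that $\Gamma$ is convex in $\eps$. Hence
\[
0\le\Gamma_\eps\le\Lambda:=2\kappa C_0\qquad\text{for }\eps<1/(2\kappa).
\]
From now on $\eps$ stays in this range. If $t<1$ is close to $1$ and $\omega^-(z',\cdot)\ge t\omega^-(z,\cdot)$ on $U_-$, then $\Gamma(z',\eps,\cdot)\le t\,\Gamma(z,\eps/t,\cdot)$. So $\Gamma$ is continuous in $(z,\eps)$, uniformly in $w$. In particular it is jointly measurable.

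\emph{Step 2: plurisubharmonicity.} We claim that in any split chart, for fixed $w$,
\begin{equation}\label{eq:psh}
(z,s)\longmapsto\Gamma(z,\Real s,w)+\phi(z,w)\quad\text{is plurisubharmonic.}
\end{equation}
Let $\zeta\mapsto(z(\zeta),s(\zeta))$ be holomorphic near the closed unit disc, and put $\eps(\zeta)=\Real s(\zeta)$. Write $\oint$ for the average over the unit circle. For $w\in U_-$ define
\[
h(w)=\frac1\pi\int_{|\zeta|<1}\log\frac1{|\zeta|}\;z^*\omega^+(\cdot,w)\ \ge0 .
\]
Since $\del_-\delb_-\omega^+=-\del_+\delb_+\omega^-$, Jensen's formula gives
\[
\ii\del\delb h=\omega^-(z(0),\cdot)-\oint\omega^-(z(\zeta),\cdot).
\]
Also $\oint\eps=\eps(0)$. Therefore $h+\oint\Gamma(z(\zeta),\eps(\zeta),\cdot)$ is a competitor in \eqref{eq:comp} at $(z(0),\eps(0))$, and so it dominates $\Gamma(z(0),\eps(0),\cdot)$. If the disc lies in a chart, then $h(w)=\oint\phi(z(\zeta),w)-\phi(z(0),w)$. This is the sub-mean value inequality for \eqref{eq:psh}.

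\emph{Step 3: averaging.} Put $\eps_0=1/(3\kappa)$. For $\tau>0$ define
\begin{equation}\label{eq:G}
G=\int_{-\tau/2}^{\eps_0}\frac{\Gamma_\eps}{\eps+\tau}\,d\eps
=\frac{\Gamma|_{\eps=\eps_0}}{\eps_0+\tau}+\int_{-\tau/2}^{\eps_0}\frac{\Gamma}{(\eps+\tau)^2}\,d\eps .
\end{equation}
The last expression is the integral of $\Gamma$ against a positive measure in $\eps$ of mass $2/\tau$. The integral of $\eps_+$ against this measure is $R:=\log(1+\eps_0/\tau)$. For all $\eps$ we have $\ii\del_-\delb_-\Gamma\le\omega^--\eps_+\theta_-$. Thus
\begin{equation}\label{eq:Gw}
\ii\del_-\delb_-G\le\frac2\tau\,\omega^--R\,\theta_-.
\end{equation}

For the other direction, suppose first that $\Gamma$ is smooth. Let $v\in\C^k$ and $y\in\C$. The Levi form of \eqref{eq:psh} in the direction $(v,2y(\eps+\tau))$ gives
\[
\frac{\Gamma_{v\bar v}+\phi_{v\bar v}}{(\eps+\tau)^2}
+2\Real\Big(\bar y\,\frac{\Gamma_{v\eps}}{\eps+\tau}\Big)+|y|^2\Gamma_{\eps\eps}\ge0 .
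\]
Integrate over $[-\tau/2,\eps_0]$, and add the nonnegative quantity $(\Gamma_{v\bar v}+\phi_{v\bar v})/(\eps_0+\tau)$ evaluated at $\eps_0$. Using both expressions in \eqref{eq:G}, we obtain
\[
G_{v\bar v}+\frac2\tau\phi_{v\bar v}+2\Real(\bar y\,G_v)+\Lambda|y|^2\ge0 .
\]
The choice $y=-G_v/\Lambda$ yields
\begin{equation}\label{eq:Gz}
\ii\del_+\delb_+G+\frac2\tau\,\omega^+\ge\frac1\Lambda\,\ii\del_+G\wedge\delb_+G.
\end{equation}
In general, mollify $\Gamma$ and $\phi$ in all variables in a chart. This preserves \eqref{eq:psh}, the bound on $\Gamma_\eps$, and the vanishing of $\Gamma$ near $\eps=-\tau/2$. Inequality \eqref{eq:Gz} for the mollifications bounds their $\del_+$-derivatives in $L^2_{\rm loc}$, and it passes to the limit by weak lower semicontinuity. Also $\del_-G\in L^2_{\rm loc}$, by \eqref{eq:Gw} and Caccioppoli's inequality on the slices.

Now choose $\tau$ so that $R=\Lambda/\delta$, and put $b_-=G/R$ and $K=2/(\tau R)$. The three properties follow from \eqref{eq:Gbound}, \eqref{eq:Gw} and \eqref{eq:Gz}.
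\end{proof}

Property (3) is a lower bound for $\Delta_+b_-$, but it implies an upper bound in the weak sense. Let $\rho\ge0$ be a test function, and put
\[
J=\int\rho\,(\Delta_+b_-+kK),\qquad I=\int_{\{\rho>0\}}\frac{|\del\rho+\rho\vartheta|^2}{\rho}.
\]
By (3), $\int\rho|\del_+b_-|^2\le\delta J$. By \eqref{eq:ibp}, $J\le kK\int\rho+(\delta JI)^{1/2}$. Hence
\begin{equation}\label{eq:weak}
0\le\int\rho\,(\Delta_+b_-+kK)\le2kK\int\rho+\delta I .
\end{equation}

\subsection{A global barrier}

\begin{prop}\label{prop:barrier}
Let $M$ be of product type. For each $\delta>0$ there are a constant $K$, independent of $u$, and a function $\psi\in W^{1,2}(M)$ with $0\le\psi\le K$, such that
\[
\int e^\Phi L\psi\ge\int e^\Phi(S-K)-\delta\int e^\Phi\big(|\del\Phi|^2+|\vartheta|^2\big)
\]
for all $\Phi\in W^{1,2}(M)\cap L^\infty(M)$.
\end{prop}

\begin{proof}
Fix a smooth proper function $r\ge0$ on $\tM$ with $\ii\del\delb r\le\frac14\omega_0$. One may take a small multiple of $\sum_\gamma|\gamma|\,\chi_0\circ\gamma^{-1}$. Here $|\gamma|$ is a word length on the deck group, and $\chi_0\ge0$ is a compactly supported function whose translates sum to $1$.

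Let $x_0\in\tM$. Choose $A$ as in Definition \ref{def:product}, and write $x_0=(z_0,w_0)\in N_+\times N_-$. Put
\[
m=2r(x_0)+4C_0+5,\qquad\theta_+=\omega_0^+(\cdot,w_0),\qquad\theta_-=\omega_0^-(z_0,\cdot).
\]
Let $s_A$ be the canonical section of $\mathcal O(A)$, and choose a smooth metric on this bundle with $|s_A|\le1$. For small $c>0$, the function $r'=r-c\log|s_A|^2$ satisfies $r'(x_0)\le r(x_0)+1$, and $\ii\del\delb r'\le\frac12\omega_0$ on $\{r\le m+1\}\setminus A$. It is proper on $\tM\setminus A$. Set
\[
r_+=r'(\cdot,w_0),\qquad r_-=r'(z_0,\cdot),\qquad U_\pm=\{r_\pm<m+1\}\Subset N_\pm .
\]
Then $\ii\del\delb r_\pm\le\frac12\theta_\pm$ on $U_\pm$.

Choose $\kappa\ge2$ with $\theta:=\theta_++\theta_-\le\kappa\omega_0$ on $U=U_+\times U_-$. Choose a cutoff $\chi\in C_c^\infty(U)$ equal to $1$ on the compact set $\{r_++r_-\le m\}$. Finally, choose a neighborhood $O\subset U$ of $x_0$ such that, for all $(z,w)\in O$,
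\begin{itemize}
\item $r_+(z)+r_-(w)\le2r(x_0)+3$ and $\theta\ge\frac12\omega_0$ at $(z,w)$;
\item $\theta_-\le2\omega_0^-(z,\cdot)$ on $U_-$ and $\theta_+\le2\omega_0^+(\cdot,w)$ on $U_+$.
\end{itemize}
None of these choices depends on $u$ or $\delta$. In the rest of the proof, $c$ and $C$ are also independent of $\delta$.

Let $b_-$ be given by Lemma \ref{lem:env}, and let $b_+$ be its counterpart under the symmetry. Put $\mathcal U=b_++b_-+r_++r_-$. Then $\mathcal U\ge0$, and $\mathcal U\le m-2$ on $O$. The set $\{\mathcal U<m\}$ is contained in $\{r_++r_-\le m\}$. By property (2),
\[
L\,\mathcal U\le-c\tr_\omega\theta+\mathcal E,\qquad
\mathcal E:=\beta(\Delta_+b_-+kK)+\alpha(\Delta_-b_++lK),
\]
and $\mathcal E\ge0$ by property (3).

The function $\psi_{x_0}=(m-\mathcal U)_+^2$ has compact support in $U$. Let $\rho=e^\Phi$. The chain rule in \eqref{eq:ibp} gives
\[
\int\rho\,L\psi_{x_0}\ge-2\int\rho\,(m-\mathcal U)_+L\,\mathcal U
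\ge c\int_O\rho S-2m\int\rho\chi^2\mathcal E .
\]
Apply \eqref{eq:weak} and its counterpart to the test function $\rho\chi^2$. Since $|\del\chi|^2\le CS$, we get
\[
\int\rho\,L\psi_{x_0}\ge c\int_O\rho S-CK\int_U\rho-C\delta\int_U\rho\big(|\del\Phi|^2+|\vartheta|^2+S\big).
\]

The images of finitely many of the sets $O$ cover $M$. Push the corresponding functions $\psi_{x_0}$ forward to $M$ by summing over the fibers of $\tM\to M$, and add them. Each $U$ meets each fiber in a bounded number of points. So the resulting function $\psi$ satisfies $0\le\psi\le C$ and
\[
\int\rho\,L\psi\ge(c-C\delta)\int\rho S-CK\int\rho-C\delta\int\rho\big(|\del\Phi|^2+|\vartheta|^2\big).
\]
Multiply $\psi$ by $2/c$, take $\delta$ small, and rename the constants.
\end{proof}

\subsection{A non-concentration lemma}

We first note that for all small $r$ and all balls $B_r\subset M$,
\begin{equation}\label{eq:morrey}
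\int_{B_r}\tr_{\omega_0}\omega\le\frac{Cr^{2n-2}}{|\log r|}.
\end{equation}
Indeed, $\phi(\cdot,w)$ is plurisubharmonic and uniformly bounded. Its spherical means are convex in $\log r$, so their slope at radius $r$ is at most $C/|\log r|$. This slope is a constant multiple of $r^{2-2k}\int_{|z|<r}\tr P$. Integrate over $|w|<r$, and argue in the same way for $-\phi(z,\cdot)$.

\begin{lem}\label{lem:conc}
For each $K>0$ there is $c>0$, independent of $u$, with the following property. If $\chi\in W^{1,2}(M)$ is positive and bounded, and $\int|\del\chi|^2\le K\int\chi^2$, then
\[
\Big|\Big\{\chi^2>c\int\chi^2\Big\}\Big|\ge c .
\]
\end{lem}

\begin{proof}
Write $E_t=\{\chi>t\}$ and $\mathcal D_t=\int_{\{t<\chi<2t\}}|\del\chi|^2$. Let $\gamma$ and $r_1$ be small constants to be chosen, and put $\mu=\gamma\inf_x|B_{r_1}(x)|$. Suppose that $|E_t|<\mu$.

For almost every $x\in E_{2t}$ there is a largest ball $B$ centered at $x$ with $|E_{2t}\cap B|=\gamma|B|$, and its radius $r$ is less than $r_1$. Vitali's lemma gives a disjoint family of such balls whose fivefold enlargements cover almost all of $E_{2t}$. By maximality,
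\[
|E_{2t}|\le C\gamma\sum|B|.
\]
For each ball of the family, either $|B|\le2|E_t\cap B|$, or the function $v=\min\{1,(\chi-t)_+/t\}$ vanishes on at least half of $B$. In the second case the $L^1$ Poincar\'e inequality, the Cauchy--Schwarz inequality and \eqref{eq:morrey} give
\[
\gamma|B|\le Cr\int_B|dv|_{\omega_0}
\le Cr\Big(\int_B\tr_{\omega_0}\omega\Big)^{1/2}\Big(\int_B|\del v|^2\Big)^{1/2}
\le C\Big(\frac{|B|}{|\log r_1|}\int_B|\del v|^2\Big)^{1/2}.
\]
Summing over the balls, we find
\[
|E_{2t}|\le C\gamma|E_t|+\frac{C\,\mathcal D_t}{\gamma|\log r_1|\,t^2}.
\]
Fix $\gamma$ so that the first coefficient is at most $1/8$. Apply the inequality at the levels $t_j=2^jt$, $j\ge0$. The numbers $a_j=t_j^2|E_{t_j}|$ satisfy $a_{j+1}\le\frac12a_j+C\mathcal D_{t_j}/|\log r_1|$. Hence
\[
\int\chi^2\le t^2|M|+4\sum a_j\le Ct^2+\frac{C}{|\log r_1|}\int|\del\chi|^2.
\]
Choose $r_1$, depending on $K$, so that the last term is at most $\frac12\int\chi^2$. We have shown that $|E_t|<\mu$ implies $\int\chi^2\le Ct^2$. The lemma follows.
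\end{proof}

\section{A priori estimates}

In this section $M$ is of product type and $(u,\xi)$ is a smooth admissible solution of \eqref{eq:main} with $\min u=0$. By the symmetry we assume that $\alpha\le\beta$. Unless stated otherwise, constants depend only on $(M,\omega_0)$, $\alpha$, $\beta$ and an upper bound for $\|F\|_{C^2}$. In a chart, the equation reads
\begin{equation}\label{eq:local}
\beta\log\det P-\alpha\log\det Q=f,
\end{equation}
where $f=F+\xi+\beta\log\det P_0-\alpha\log\det Q_0$.

\subsection{The constant and the $C^0$ estimate}

At a maximum of $u$ we have $\omega^+\le\omega_0^+$ and $\omega^-\ge\omega_0^-$, so $F+\xi\le0$ there. The opposite holds at a minimum. Thus, as in \cite{FJ}, $|\xi|\le\|F\|_\infty$. In particular $f$ is bounded in $C^2$.

\begin{thm}\label{thm:C0}
There is a constant $C_0$ such that $0\le u\le C_0$.
\end{thm}

\begin{proof}
We first show that
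\begin{equation}\label{eq:ends}
|\{u\le\min u+1\}|\ge c,\qquad|\{u\ge\max u-1\}|\ge c .
\end{equation}
Take split coordinates $x$ on a unit ball centered at a minimum point, and put $v=u+\eps|x|^2$ with $\eps$ small and fixed. Let $\mathcal C$ be the set where $|\nabla v|<\eps/2$ and the tangent plane supports $v$ from below. The gradient maps $\mathcal C$ onto the ball of radius $\eps/2$, so $\int_{\mathcal C}\det\nabla^2v\ge c$.

On $\mathcal C$ we have $u\le\min u+1$ and $\nabla^2v\ge0$. The latter gives $\omega^+\ge\frac12\omega_0^+$ and $\omega^-\le\frac32\omega_0^-$. Then \eqref{eq:local} bounds $\det P$, and hence $P$, from above. Since also $Q>0$, the trace of $\nabla^2v$ is bounded above on $\mathcal C$. Thus $\det\nabla^2v\le C$ there, and $|\mathcal C|\ge c$. The second inequality in \eqref{eq:ends} follows by the symmetry.

Suppose now that there are solutions $u_j$, with $F_j$ uniformly bounded, such that $t_j=\max u_j\to\infty$. The functions $v_j=u_j/t_j$ take values in $[0,1]$ and satisfy $\Box v_j\ge-\omega_0/t_j$. Caccioppoli's inequality on the slices bounds them in $W^{1,2}(M)$. So a subsequence converges almost everywhere to a function $v$ with $0\le v\le1$ and $\Box v\ge0$. By \eqref{eq:ends}, both $\{v=0\}$ and $\{v=1\}$ have positive measure.

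Lift $v$ to a product $N_+\times N_-=\tM\setminus A$. This set is connected and has full measure. For almost every $w$, the function $v(\cdot,w)$ agrees almost everywhere with a plurisubharmonic function on $N_+$. By Fubini's theorem and the maximum principle, $v=1$ almost everywhere on $N_+\times E_-$, for some set $E_-$ of positive measure. In the same way $v=0$ almost everywhere on $E_+\times N_-$, for some set $E_+$ of positive measure. These statements conflict on $E_+\times E_-$.
\end{proof}

\subsection{Two differential inequalities}\label{sec:sub}

In a chart, define a positive Hermitian form $W$ on $\C^k\oplus\C^l$ by
\[
W(\sigma)=P_{i\bar j}X^i\overline{X^j}+\eta^*Q^{-1}\eta,
\qquad\sigma=(X,\tau),\quad\eta_a=\tau_a+\phi_{ia}X^i .
\]

\begin{lem}\label{lem:W}
Let $\sigma=(X,\tau)$ be a nonvanishing local holomorphic map into $\C^k\oplus\C^l$. Then $L\log W(\sigma)\ge-CS$, with $C$ independent of $\sigma$. If $X\equiv0$, this holds without the assumption $\alpha\le\beta$.
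\end{lem}

\begin{proof}
Fix a point, and change $z$ and $w$ linearly so that $P$ and $Q$ are identity matrices there. Let $V$ be a constant complex vector field and $v=V\phi$. Differentiating \eqref{eq:local} twice gives, at this point,
\begin{equation}\label{eq:twice}
L(V\bar V\phi)=V\bar Vf+\beta\sum|v_{i\bar j}|^2-\alpha\sum|v_{a\bar b}|^2 .
\end{equation}
We take $V=X+\bar Y$, where $X=X^i\del_i$ and $Y=\bar\eta_a\del_a$ are frozen at the point. Subscripts $X$ and $Y$ denote derivatives along these constant fields.

Let $\mu$ be any of the $n$ coordinate indices. At the point,
\begin{align*}
(P_{i\bar j}X^i\overline{X^j})_{\mu\bar\mu}
&=\phi_{X\bar X\mu\bar\mu}+2\Real\sum_j\phi_{X\bar j\mu}\overline{X^j_\mu}+\sum_j|X^j_\mu|^2,\\
(\eta^*Q^{-1}\eta)_{\mu\bar\mu}
&=|\eta_\mu-Q_\mu\eta|^2+|\eta_{\bar\mu}-Q_{\bar\mu}\eta|^2
+2\Real(\eta^*\eta_{\mu\bar\mu})+\phi_{Y\bar Y\mu\bar\mu}.
\end{align*}
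Since $\sigma$ is holomorphic,
\[
(\eta_{\bar\mu}-Q_{\bar\mu}\eta)_a=v_{a\bar\mu},\qquad
\eta^*\eta_{\mu\bar\mu}=\phi_{XY\mu\bar\mu}+\sum_j\phi_{jY\bar\mu}X^j_\mu .
\]
Put $E_\mu=\sum_j|X^j_\mu+v_{\mu\bar j}|^2+|\eta_\mu-Q_\mu\eta|^2$. Adding the two formulas and completing the square, we get
\[
W(\sigma)_{\mu\bar\mu}=(V\bar V\phi)_{\mu\bar\mu}+E_\mu-\sum_j|v_{\mu\bar j}|^2+\sum_a|v_{a\bar\mu}|^2 .
\]
Let $c_\mu=\beta$ for a $z$-index and $c_\mu=\alpha$ for a $w$-index. By \eqref{eq:twice},
\begin{equation}\label{eq:LW}
LW(\sigma)=V\bar Vf+\sum_\mu c_\mu E_\mu+(\beta-\alpha)\sum_{a,j}|v_{a\bar j}|^2 .
\end{equation}
The first derivative is
\[
W(\sigma)_\mu=\sum_j(X^j_\mu+v_{\mu\bar j})\overline{X^j}+\eta^*(\eta_\mu-Q_\mu\eta),
\]
so $|W(\sigma)_\mu|^2\le W(\sigma)E_\mu$. In the original chart, $|V\bar Vf|\le C|V|^2_{\omega_0}\le CS\,W(\sigma)$. This proves the first assertion.

If $X\equiv0$, then $|W(\sigma)_\mu|^2\le W(\sigma)|\eta_\mu-Q_\mu\eta|^2$. The remaining part of $\sum c_\mu E_\mu$ contains $\alpha\sum|v_{a\bar j}|^2$, which absorbs the last term of \eqref{eq:LW}.
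\end{proof}

Define global functions $H$ and $D$ by
\[
e^H=S+\tr_{\omega_0^+}\omega^++P_0^{i\bar j}Q^{a\bar b}u_{ia}\overline{u_{jb}},
\qquad D=\log\frac{(\omega^-)^l}{(\omega_0^-)^l}.
\]
Then $e^H\ge2$ and $e^{-H}\omega_0^+\le\omega^+\le e^H\omega_0^+$. Together with \eqref{eq:local} and $S\le e^H$, this gives
\begin{equation}\label{eq:poly}
|D|\le CH,\qquad e^{-H}\omega_0\le\omega\le e^{CH}\omega_0 .
\end{equation}

\begin{lem}\label{lem:HD}
We have $LH\ge-CS$ and $-LD\ge c|\vartheta|^2-CS$.
\end{lem}

\begin{proof}
Let $W_0$ be the form associated with $\phi_0$. The substitution $\tau_a\mapsto\tau_a+(\phi_0)_{ia}X^i$ shows that
\[
e^H=\tr(W_0^{-1}W)+S_+.
\]
At a given point, choose a holomorphic frame $\sigma_1,\dots,\sigma_n$ that is $W_0$-orthonormal to first order. At that point, $L\log\tr(W_0^{-1}W)$ and $L\log\sum W(\sigma_j)$ differ by at most $CS$. The inequality $L\log h\ge-CS$ is preserved under sums of positive functions $h$. So Lemma \ref{lem:W} gives $L\log\tr(W_0^{-1}W)\ge-CS$. The same argument with $X\equiv0$, after applying the symmetry, gives $L\log S_+\ge-CS$. Hence $LH\ge-CS$.

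For $D$, use coordinates in which $P$ and $Q$ are identity matrices at the point. Apply \eqref{eq:twice} with $V=\del_a$, and sum over $a$:
\begin{align*}
L\log\det Q&=-\sum_aL\phi_{a\bar a}-\beta\sum_i|Q_i|^2-\alpha\sum_a|Q_a|^2\\
&=-\Delta_-f-\beta\Big(\sum_a|P_a|^2+\sum_i|Q_i|^2\Big).
\end{align*}
Here $P_a$, $Q_i$ and $Q_a$ denote derivatives of the matrices. By \eqref{eq:local},
\[
\beta\,\del_i\log\det P=\alpha\tr Q_i+f_i,\qquad\alpha\,\del_a\log\det Q=\beta\tr P_a-f_a .
\]
Therefore $|\vartheta|^2\le C(\sum|P_a|^2+\sum|Q_i|^2+S)$, and the second inequality follows.
\end{proof}

\subsection{Integral estimates}

\begin{prop}\label{prop:Lp}
For every $p\ge1$ there is a constant $C_p$ such that $\int e^{pH}\le C_p$.
\end{prop}

\begin{proof}
Let $\psi$ be given by Proposition \ref{prop:barrier}, and put
\[
\Phi=pH-qD+\lambda\psi,\qquad\rho=e^\Phi.
\]
The positive constants $q$, $\lambda$ and $\delta$ will be chosen in this order. By \eqref{eq:ibp} and Young's inequality,
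\[
\int\rho\,L\Phi\le-\frac\alpha2\int\rho|\del\Phi|^2+\frac\beta2\int\rho|\vartheta|^2 .
\]
On the other hand, Lemma \ref{lem:HD} and Proposition \ref{prop:barrier} give
\[
\int\rho\,L\Phi\ge\int\rho\Big[(cq-\lambda\delta)|\vartheta|^2+\big(\lambda-C(p+q)\big)S-\lambda\delta|\del\Phi|^2-\lambda K\Big].
\]
Take $q$ with $cq=\beta$, then $\lambda=C(p+q)+1$, and then $\delta=\alpha/(4\lambda)$. Note that $q$ does not depend on $p$. We obtain
\begin{equation}\label{eq:energy}
\int\rho\big(|\del\Phi|^2+S\big)\le C_p\int\rho .
\end{equation}

Apply Lemma \ref{lem:conc} to $\chi=\rho^{1/2}$. It gives a set $E$ with $|E|\ge c_p$ on which $\rho\ge c_p\int\rho$. By \eqref{eq:energy}, $\int_ES\le C_p$. By \eqref{eq:morrey}, $\int_M\tr_{\omega_0}\omega\le C$. Thus in each chart the Euclidean Laplacian of $u$ is bounded in $L^1$. Since $u$ is bounded, the weak-type Calder\'on--Zygmund inequality gives
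\[
|\{|\del_+\del_-u|_{\omega_0}>t\}|\le C/t .
\]
Consequently there is a point of $E$ at which $S$, $\tr_{\omega_0}\omega$ and $|\del_+\del_-u|_{\omega_0}$ are all at most $C_p$. At this point $H$ and $|D|$ are bounded, so $\rho\le C_p$ there. By the definition of $E$, it follows that $\int\rho\le C_p$.

By \eqref{eq:poly}, $\rho\ge e^{(p-Cq)H}$. Since $p$ is arbitrary and $q$ is fixed, the proof is complete.
\end{proof}

\subsection{Uniform ellipticity}

\begin{thm}\label{thm:C2}
We have $H\le C$. In particular $C^{-1}\omega_0\le\omega\le C\omega_0$ and $|\del_+\del_-u|\le C$.
\end{thm}

\begin{proof}
Take a coordinate ball of fixed radius $r_0\le1$ centered at a maximum point of $H$, and put $v=H-\max H+r_0^2-|x|^2$. Then $v(0)=r_0^2$, $v\le0$ on the boundary, and $Lv\ge-CS$. The ABP estimate \cite[Theorem 9.1]{GT} on $\{v>0\}$ gives
\[
c\le\int_{\{v>0\}}S^{2n}(\det P\det Q)^2 .
\]
By \eqref{eq:poly}, the integrand is at most $e^{NH}$ for a uniform $N$. On $\{v>0\}$ we have $H>\max H-1$. Therefore
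\[
c\le e^{1-\max H}\int e^{(N+1)H},
\]
and Proposition \ref{prop:Lp} bounds $\max H$.
\end{proof}

\subsection{Higher regularity}

\begin{thm}\label{thm:higher}
For each $j$, the norm $\|u\|_{C^j}$ is bounded in terms of $j$, $(M,\omega_0)$, $\alpha$, $\beta$ and bounds for finitely many derivatives of $F$.
\end{thm}

\begin{proof}
We adapt the Evans--Krylov argument as in \cite{SW}. By Theorem \ref{thm:C2}, $L$ is uniformly elliptic and $C^{-1}\le W\le C$ in each chart. Let $W''=Q^{-1}$ be the restriction of $W$ to $\C^l$. Since $\det W=\det P/\det Q$, equation \eqref{eq:local} becomes
\[
\mathcal F(W):=\beta\log\det W+(\alpha-\beta)\log\det W''=f .
\]
In a $W$-orthonormal basis adapted to the subspace $\C^l$, the derivative of $\mathcal F$ is $\operatorname{diag}(\beta I_k,\alpha I_l)$. So it is uniformly positive definite on the convex set $\{C^{-1}\le W\le C\}$.

Integrate this derivative along the segment from $W(y)$ to $W(x)$, and apply the Hermitian version of \cite[Lemma 17.13]{GT}. We obtain finitely many fixed vectors $\sigma_\nu$ whose values $h_\nu=W(\sigma_\nu)$ determine $W$ linearly, and such that
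\begin{equation}\label{eq:EK}
\sum_\nu\gamma_\nu(x,y)\big(h_\nu(x)-h_\nu(y)\big)=f(x)-f(y),\qquad c\le\gamma_\nu\le C .
\end{equation}
Lemma \ref{lem:W} gives $Lh_\nu\ge-C$.

Let $M_\nu$ and $m_\nu$ be the supremum and infimum of $h_\nu$ on $B_{2r}$, and put $o(r)=\sum_\nu\osc_{B_r}h_\nu$. By the weak Harnack inequality \cite[Theorem 9.22]{GT}, for some $s>0$ the normalized $L^s(B_r)$ norm of each $M_\nu-h_\nu$ is at most $C(o(2r)-o(r)+r^2)$. By \eqref{eq:EK},
\[
h_\nu-m_\nu\le C\sum_{\nu'\ne\nu}(M_{\nu'}-h_{\nu'})+Cr\quad\text{on }B_{2r}.
\]
Together these give $o(2r)\le C(o(2r)-o(r)+r)$. Iteration yields a $C^\gamma$ bound for $W$, for some $\gamma\in(0,1)$, and hence for $P$ and $Q$.

The Euclidean Laplacian of $u$ is now bounded in $C^\gamma$, so $u$ is bounded in $C^{2,\gamma}$. Differentiating \eqref{eq:local} and applying the Schauder estimates bounds all higher derivatives.
\end{proof}

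\section{The continuity method}

Let $\mathcal T$ be the set of $t\in[0,1]$ for which \eqref{eq:main}, with $tF$ in place of $F$, has a smooth admissible solution. The pair $(0,0)$ shows that $0\in\mathcal T$.

\subsection{Openness}

The linearization of the logarithm of \eqref{eq:main} at a solution is
\[
(v,\dot\xi)\longmapsto Lv-\dot\xi,\qquad\big(C^{2,\gamma}(M)/\R\big)\times\R\to C^\gamma(M).
\]
It is Fredholm of index zero. If $Lv=\dot\xi$, evaluating at the extrema of $v$ gives $\dot\xi=0$, and the strong maximum principle shows that $v$ is constant. So the linearization is an isomorphism. By the implicit function theorem and elliptic regularity, $\mathcal T$ is open.

\subsection{Closedness and conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The estimates of Section 4 are uniform in $t$. By Theorem \ref{thm:higher}, any sequence of normalized solutions has a smoothly convergent subsequence. By Theorem \ref{thm:C2}, the limit is admissible. Thus $\mathcal T$ is closed, and $1\in\mathcal T$.

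Let $(u,\xi)$ and $(u',\xi')$ be two solutions. The admissible functions form a convex set. Averaging the linearized operators along the segment from $u'$ to $u$ gives an elliptic operator $\bar L$, without zeroth order term, such that $\bar L(u-u')=\xi-\xi'$. As above, $\xi=\xi'$ and $u-u'$ is constant. Smooth dependence on $(\alpha,\beta)$ follows from uniqueness and the implicit function theorem in the spaces $C^{j,\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ric}]
A function annihilated by $\Box$ is constant, by the strong maximum principle. Hence, by \eqref{eq:ric}, the identity $\Ric_B^{1,1}(\omega_u)=\Ric_B^{1,1}(\omega_0)-\Box F$ is equivalent to \eqref{eq:main} with $\alpha=\beta=1$ and some constant $\xi$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:free}
The product type hypothesis enters only in Proposition \ref{prop:barrier} and in the second half of the proof of Theorem \ref{thm:C0}. It can be dropped when $l=1$ and $k\beta<\alpha$, where two observations from \cite{FJ} extend directly.

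First, the equation gives $\tr_{\omega_0^-}\omega^-\le C(\tr_{\omega_0^+}\omega^+)^{k\beta/\alpha}$, so $\tr_{\omega_0}\ii\del\delb u\ge-C$. The weak Harnack inequality then bounds $\max u-u$ in $L^s$ for some $s>0$, and \eqref{eq:ends} bounds $\osc u$. Second, the equation gives $S_-\le CS_+^{k\beta/\alpha}$. By \eqref{eq:Lu}, a multiple of $\max u-u$ therefore serves as the barrier $\psi$. So in this range \eqref{eq:main} is uniquely solvable on every compact generalized K\"ahler manifold with split tangent.
\end{rem}

\end{document}
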